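\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\td}{tr.deg.}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\title{Existential closedness for quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study systems of polynomial equations in $z_1,\dots,z_n$ and $F_1(z_1),\dots,F_n(z_n)$, where each $F_l$ is a quasimodular form of positive weight with a zero in the upper half-plane, such as $E_2$, $E_4$, $E_6$, $j'$ or $j''$. We prove existential closedness for every free system that is not overdetermined and whose proper subsystems are all underdetermined. When the whole system is underdetermined as well, we show unconditionally that it has generic solutions.
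\end{abstract}

\maketitle

\section{Introduction}

An existential closedness conjecture predicts that an algebraic variety meets the graph of a transcendental function unless a dimension count or a functional equation prevents it. The first such conjecture is Zilber's, for $\exp$ \cite{Zil}. The version for the modular $j$ function was formulated by Aslanyan and Kirby \cite{AK}. Eterovi\'c and Herrero \cite{EH} treated varieties on which the arguments of $j$ are independent, and Gallinaro \cite{Gal} treated products in which the arguments are related by real M\"obius transformations. Aslanyan \cite{Asl} has recently proved the whole conjecture for $j$ extended to $\Omega:=\C\setminus\R$ by $j(-z)=j(z)$, and has shown that the extension is necessary.

Much less is known once derivatives of $j$, and with them modular forms of non-zero weight, are allowed; see \cite{AK} and \cite{Sur} for the conjecture. It holds in differentially closed fields \cite{AEK}, and after blurring the graph by a dense subgroup of $\GL_2(\C)$ \cite{AK}. For the graph itself, the case of one variable is a theorem of Aslanyan, Eterovi\'c and Mantova \cite{AEM}. We know of no general result for several variables subject to algebraic relations.

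There is a concrete obstacle. Solutions are found near the real line, and when one argument approaches it, a relation such as $z_2=z_1^2$ drags other arguments along. The values of $j$ at those arguments can be kept near any chosen numbers, but a form of weight $2\kappa$ will typically have size $|\im z_2|^{-\kappa}$ there. So one has to work at infinity on the variety. We consider two questions about quasimodular forms $F_1,\dots,F_n$ of positive weight.
\begin{enumerate}
\item[1.] Which irreducible varieties $V\subseteq\C^{2n}$ have a Zariski dense set of points of the form $(z_1,\dots,z_n,F_1(z_1),\dots,F_n(z_n))$?
\item[2.] When is one of these points generic over a given countable field?
\end{enumerate}

\subsection{Main results}
Quasimodular forms are of level one and may have poles (see \S\ref{ss:forms}). We call such a form \emph{admissible} if it has positive weight and has a zero in the upper half-plane $\HH$. Among forms of positive weight that are holomorphic on $\HH$, this excludes only the multiples of powers of $\Delta$. Throughout, $F_1,\dots,F_n$ are admissible, and
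$$E_F:=\{(z_1,\dots,z_n,F_1(z_1),\dots,F_n(z_n)): z_l\in\Omega,\ F_l(z_l)\neq\infty\}.$$

Write $(z_1,\dots,z_n,w_1,\dots,w_n)$ for the coordinates of $\C^{2n}$. For $T\subseteq[n]:=\{1,\dots,n\}$, let $\pi_T$ be the projection to $(z_T,w_T)=(z_l,w_l)_{l\in T}$. An irreducible variety $V\subseteq\C^{2n}$ is \emph{free} if, on $V$, no $z_l$ is constant, no $w_l$ is identically zero, and there is no relation $z_l=\gamma z_p$ with $l\ne p$ and $\gamma\in\GL_2(\Q)$. It is \emph{broad} if $\dim\pi_T(V)\geq|T|$ for all $T$. It is \emph{strictly broad} if, in addition, the inequality is strict whenever $\emptyset\ne T\subsetneq[n]$.

\begin{thm}\label{th:1}
If $V\subseteq\C^{2n}$ is free and strictly broad, then $V\cap E_F$ is Zariski dense in $V$.
\end{thm}

Nothing else is assumed about the projection of $V$ to the first $n$ coordinates, and the arguments may depend on the values, so compositions of forms are allowed. We stress that the conjecture asks for all broad varieties and also covers $\Delta$. We do not settle those remaining cases (see \S\ref{s:further}).

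Our answer to the second question uses no conjecture of Schanuel type.

\begin{thm}\label{th:2}
Let $V\subseteq\C^{2n}$ be free and strictly broad with $\dim V>n$, and let $k$ be a countable field over which $V$ is defined. Then $V\cap E_F$ contains a point of transcendence degree $\dim V$ over $k$.
\end{thm}

The analogue for $j$ follows from \cite{Asl} and work of Eterovi\'c \cite{Ete}. Finally, our proof controls all derivatives of $j$ at the solutions. This gives the following cases of existential closedness with derivatives, in any number of variables.

\begin{thm}\label{th:3}
Let $V\subseteq\C^{2n}$ be free and strictly broad, and let $d_1,\dots,d_n\in\{1,2\}$. Then the points $(z_l,j(z_l),j'(z_l),j''(z_l))_{l\le n}$ are Zariski dense in the variety
$$\{(z_l,y_{l,0},y_{l,1},y_{l,2})_{l\le n}\in\C^{4n}: (z_1,\dots,z_n,y_{1,d_1},\dots,y_{n,d_n})\in V\}.$$
\end{thm}

The proof uses several known techniques. Applying Rouch\'e's theorem on modular translates of a disc that shrink to a real point, and centring that disc at a zero of the form, is due to Eterovi\'c and Herrero \cite[Propositions 4.1 and 10.1]{EH}. Ratner's theorems were used for dependent arguments in \cite{Gal} and \cite{Asl}, and \cite{Asl} also works with triangular systems and uses Ax--Schanuel to avoid degeneracies. We add a way of balancing the rates at which the arguments approach $\R$ against the growth of the values (Lemma \ref{l:balance}). We also make solutions independent of their complex conjugates (Proposition \ref{p:block}), so that their values can serve as arguments.

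\subsection{Structure of the paper}
We fix notation and state the results we quote in \S\ref{s:back}, and give examples in \S\ref{s:ex}. In \S\ref{s:level} we study a form near one of its zeros, and in \S\ref{s:horo} we prove an approximation result for horocycles. The algebraic part of the argument is in \S\ref{s:sub}. Families of solutions are studied in \S\ref{s:fam} and solutions are constructed in \S\ref{s:block}. The main theorems are deduced in \S\ref{s:proofs}, and \S\ref{s:further} describes what is left open.

\section{Background material and notation}\label{s:back}

Put $G=\mathrm{SL}_2(\R)$, $\Gamma=\mathrm{SL}_2(\Z)$ and $J=(j,j',j'')$. Let $\mathrm n(x)$ and $\mathrm a(y)$ be the upper triangular elements of $G$ with positive diagonal that act by $z\mapsto z+x$ and $z\mapsto yz$. Two functions or numbers $f_1,f_2$ are \emph{equivalent} if $f_1=\gamma f_2$ for some $\gamma\in\GL_2(\Q)$.

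All polydiscs have real centres, and \emph{shrinking} one means passing to a smaller polydisc inside it, possibly with another real centre. For $f$ holomorphic on a polydisc we put $f^*(x)=\overline{f(\bar x)}$. If $f$ has values in $\Omega$, then $J(f)^*=J(f^*)$. A non-zero holomorphic function vanishes only on a null set of real points. In particular, an embedding of a field into the meromorphic functions on a polydisc extends to any finite extension after shrinking.

\subsection{Quasimodular forms and their twists}\label{ss:forms}
A \emph{quasimodular form of weight $2\kappa$} is a function
$$F=R(J),\qquad R(Y_0,Y_1,Y_2)=Y_1^{\kappa}\,Q(Y_0,Y_2/Y_1^2),\qquad 0\ne Q\in\C(Y)[T].$$
Its \emph{depth} is $\deg_TQ$. These are the usual polynomials in $E_2$ with meromorphic modular coefficients. The formula defines $F$ on all of $\Omega$, and $F(-z)=(-1)^\kappa F(z)$. The derivative $F'=R^\sharp(J)$ is quasimodular of weight $2\kappa+2$.

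For $g\in G$ put $J^g=(j\circ g,(j\circ g)',(j\circ g)'')$ and $F^g=R(J^g)$. Then $F^\gamma=F$ for $\gamma\in\Gamma$. Since $j\circ g$ satisfies the same third order differential equation as $j$, we have $(F^g)'=(F')^g$. Also
\begin{equation}\label{e:scale}
F^{g\,\mathrm n(x)\mathrm a(y)}(\omega)=y^\kappa F^g(x+y\omega).
\end{equation}
Given $z,\tau\in\HH$ and $\varrho\in\R$, there is a $g\in G$, unique up to sign, with $gz=\tau$ and $g\infty=\varrho$. It satisfies $g''(z)/g'(z)^2=2/(\tau-\varrho)$ and $(\im z)\,g'(z)=\mu$, where $\mu=\mu(\tau,\varrho)$ is given by
\begin{equation}\label{e:mu}
\frac{1}{2\ii\mu}=\frac{1}{\tau-\bar\tau}-\frac{1}{\tau-\varrho}.
\end{equation}
Note that $|\mu|=\im\tau$. It follows that
\begin{equation}\label{e:Phi}
(\im z)^\kappa F^g(z)=\Phi_F(\tau,\varrho):=(\mu j'(\tau))^\kappa\,Q\Big(j(\tau),\frac{j''(\tau)}{j'(\tau)^2}+\frac{2}{(\tau-\varrho)j'(\tau)}\Big).
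\end{equation}

\subsection{The Ax--Schanuel theorem}

\begin{thm}[Pila--Tsimerman {\cite[Theorem 1.3]{PT}}]\label{t:AS}
Let $\mathcal K$ be a field of characteristic zero with commuting derivations $\partial_1,\dots,\partial_m$ and field of constants $C$. For $1\le l\le N$, let $z_l,j_l,j_l',j_l'',j_l'''\in\mathcal K^\times$ satisfy the differential equation of $j$, together with $\partial j_l=j_l'\partial z_l$, $\partial j'_l=j_l''\partial z_l$ and $\partial j_l''=j_l'''\partial z_l$ for each $\partial=\partial_i$. Assume that no $j_l$ lies in $C$ and that no two of them satisfy a modular equation. Then, for every finite tuple $f$ in $\mathcal K$,
$$\td_C C\big(f,(z_l,j_l,j_l',j_l'')_l\big)\ge 3N+\operatorname{rank}(\partial_if,\partial_iz_l).$$
\end{thm}

The tuple $f$ is absent in \cite{PT}, but an element that raises the rank is transcendental over the preceding ones. The hypotheses hold for non-constant, pairwise inequivalent holomorphic functions $z_l$ with values in $\Omega$. By complexification, the same is true for real analytic ones.

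\subsection{Other results that we quote}
We need the following case of the one variable theorem.

\begin{thm}[Aslanyan--Eterovi\'c--Mantova {\cite[Theorem 1.2]{AEM}}]\label{t:AEM}
If $A\in\C[Y_0,Y_1,Y_2]$ is irreducible and involves $Y_2$, then the points $J(\tau)$ with $\tau\in\HH$ and $A(J(\tau))=0$ are Zariski dense in $\{A=0\}$.
\end{thm}

We also use three standard facts.
\begin{itemize}
\item \emph{Rado's theorem} \cite{Rado}. If pairs $(u_l,v_l)_{l\in K}$ in a field extension satisfy $\td(u_T,v_T)\ge|T|$ for all $T\subseteq K$, then one can select an element from each pair so that the selection is algebraically independent.
\item \emph{Rouch\'e's theorem} \cite[Chapter IV]{Sha}. If holomorphic maps $\Psi_\nu$ from a domain of $\C^d$ to $\C^d$ converge uniformly to $\Psi$, then every isolated zero of $\Psi$ is a limit of zeros of the $\Psi_\nu$.
\item \emph{The frontier inequality} \cite{DM}. A non-empty set $\Sigma$ definable in the o-minimal structure $\R_{\mathrm{an}}$ satisfies $\dim(\overline\Sigma\setminus\Sigma)<\dim\Sigma$.
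\end{itemize}

\section{Some simple examples}\label{s:ex}

\begin{ex}
The variety $z_2=z_1+1$, $w_2=w_1+1$ is strictly broad but not free. It misses $E_F$ when $F_1=F_2$.
\end{ex}

\begin{ex}
The equations $z_3=z_1^2$, $z_4=\sqrt2z_2$, $w_1=w_2$, $w_3=w_4$ define a free and strictly broad variety. So the system
$$E_2(z_1)=j''(z_2),\qquad j''(z_1^2)=E_4(\sqrt2z_2)$$
has a set of solutions that is Zariski dense in $\C^2$.
\end{ex}

\begin{ex}
The equations $z_2=z_1^2$, $z_3=z_1^3$, $z_4=w_3$, $w_1+w_2=w_4$ also define a free and strictly broad variety. So $E_2(z)+E_6(z^2)=j''(j'(z^3))$ has infinitely many solutions.
\end{ex}

\section{On the level curves of a quasimodular form}\label{s:level}

If $z$ and a small value of $F^g(z)$ are prescribed, then $g$ still has one real degree of freedom. We need to know how $gz$ and $(F^g)'(z)$ move with it.

\begin{prop}\label{p:level}
Let $F$ be admissible. There are an integer $r\ge1$, a number $\delta>0$, a bounded open interval $\Theta$, and a real analytic function $T(\sigma,\varrho)$ with values in $\HH$, defined near $\{\sigma\in\C:|\sigma|\le\delta\}\times\overline\Theta$, such that $(\sigma,\varrho)\mapsto(T(\sigma,\varrho),\varrho)$ is an open embedding and
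$$\Phi_F(T(\sigma,\varrho),\varrho)=\sigma^r.$$
Moreover, for $0<|\sigma|\le\delta$ the following hold.
\begin{enumerate}
\item The curve $\varrho\mapsto T(\sigma,\varrho)$ maps no subinterval of $\Theta$ into a geodesic of $\HH$.
\item The function $\varrho\mapsto\Phi_{F'}(T(\sigma,\varrho),\varrho)$ is constant on no subinterval of $\Theta$.
\end{enumerate}
\end{prop}

\begin{proof}
By analyticity it is enough to prove (1) and (2) for the whole of $\Theta$.

Suppose first that $F$ has depth zero, and let $\tau_0\in\HH$ be a zero of order $r$. Then $\Phi_F=\mu^\kappa F(\tau)$ and $\Phi_{F'}=\mu^{\kappa+1}\big(F'(\tau)+2\kappa F(\tau)/(\tau-\varrho)\big)$. So $\Phi_F$ has an $r$-th root $\sigma$ equal to $\tau-\tau_0$ times a non-vanishing real analytic function, and $(\sigma,\varrho)$ are local coordinates. With $\mu_0=\mu(\tau_0,\varrho)$ and non-zero constants $c_1,c_2$ we have
$$T=\tau_0+c_1\sigma\mu_0^{-\kappa/r}+O(|\sigma|^2),\qquad \Phi_{F'}=\sigma^{r-1}\big(c_2\mu_0^{1+\kappa/r}+O(|\sigma|)\big).$$
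As $\mu_0$ runs along a circle centred at $0$, (2) holds for small $\sigma$. If (1) failed along a sequence $\sigma\to0$, then rescaling by $1/\sigma$ about $\tau_0$ would put a circular arc inside a straight line.

Now suppose that $F$ has positive depth. By Theorem \ref{t:AEM} there is $\tau_1\in\HH$ with $j'(\tau_1)\ne0$ such that $(j,j''/j'^2)(\tau_1)$ is a general point of a component of $\{Q=0\}$. Near that point $Q$ is a unit times $(T-\alpha(Y))^r$, with $\alpha$ a holomorphic branch of an algebraic function. The function
$$\rho(\tau)=\tau+\frac{2j'(\tau)}{j''(\tau)-\alpha(j(\tau))j'(\tau)^2}$$
has a pole at $\tau_1$, so there is $\tau_0$ close to $\tau_1$ with $\rho(\tau_0)\in\R$ and $\rho'(\tau_0)\neq0$. By \eqref{e:Phi}, near $(\tau_0,\rho(\tau_0))$ the function $\Phi_F$ is a unit times $(\varrho-\rho(\tau))^r$. Again an $r$-th root $\sigma$ of $\Phi_F$, together with $\varrho$, gives local coordinates, and $\Phi_{F'}/\sigma^{r-1}$ extends analytically to $\sigma=0$. By taking limits, it suffices to prove (1) at $\sigma=0$, and to prove that this extension is non-constant there.

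Put $\tau=T(0,\varrho)$ and let $\tau^*$ be its conjugate, both regarded as holomorphic germs in $\varrho$. Let $\rho^*$ be defined like $\rho$, using the conjugate of $\alpha$. Then
\begin{equation}\label{e:rho}
\rho(\tau)=\varrho=\rho^*(\tau^*).
\end{equation}
If $\tau$ runs along a geodesic, then $\tau^*=\gamma\tau$ for a real M\"obius map $\gamma\ne1$. Since \eqref{e:rho} is a non-trivial algebraic relation between $\tau$, $J(\tau)$ and $J(\gamma\tau)$, Theorem \ref{t:AS} shows that $\gamma$ is rational. Then $j(\gamma\tau)$ is algebraic over $j(\tau)$. So $j'(\gamma\tau)$ is algebraic over $\C(\tau,j(\tau),j'(\tau))$, and $j''(\gamma\tau)$ has degree one in $j''(\tau)$ over the algebraic closure of that field. As $j''(\tau)$ is transcendental over this field, we may send it to $\infty$ in \eqref{e:rho}. This gives $\tau=\gamma\tau$, which is absurd. Hence (1) holds, and $\tau,\tau^*$ are inequivalent.

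Because $\rho'\ne0$, the quotient $\Phi_{F'}^r/\Phi_F^{r-1}$ is finite and non-zero at $\sigma=0$. It comes from the rational function $(R^\sharp)^r/R^{r-1}$ of weight $2(\kappa+r)$, so at $\sigma=0$ it equals $(\mu j'(\tau))^{\kappa+r}$ times an algebraic function of $j(\tau)$. If it were constant, then $\mu$ would be algebraic over $\C(\tau,J(\tau))$, and by \eqref{e:mu} and \eqref{e:rho} so would $\tau^*$. Using \eqref{e:rho} once more, we would get $\td_\C\C(\tau,\tau^*,J(\tau),J(\tau^*))\le6$. This contradicts Theorem \ref{t:AS}.
\end{proof}

\section{Simultaneous approximation along horocycles}\label{s:horo}

The next result is close to the modular approximation theorem of \cite{Asl}, but we must prescribe the relative rates $s_l$. The proof uses the linearisation method of Dani and Margulis \cite{DaM} and Shah's twist by the derivative \cite{Shah}.

\begin{prop}\label{p:horo}
Let $\varphi_1,\dots,\varphi_k$ be pairwise inequivalent real-valued analytic functions near $\xi_0\in\R$, with $\varphi_l'(\xi_0)\ne0$. Let $s_l>0$ and $h_l\in G$. Then there are sequences $t_\nu\to0^+$, $\xi_\nu\to\xi_0$ and $\gamma_{l,\nu}\in\Gamma$ such that
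$$\gamma_{l,\nu}\,\mathrm n(\varphi_l(\xi_\nu))\,\mathrm a(t_\nu^{s_l})\to h_l\quad\text{for every } l.$$
\end{prop}

\begin{proof}
Conjugating by $\mathrm{diag}(-1,1)$ where needed, we assume that $\varphi_l'>0$. Put $X=\Gamma\backslash G$ and $g_l=\mathrm n(\varphi_l(\xi))\mathrm a(t^{s_l}\varphi_l'(\xi))$. For a small interval $\mathcal I$ around $\xi_0$, let $\lambda_t$ be the image in $X^k$ of normalised Lebesgue measure on $\mathcal I$ under $\xi\mapsto(\Gamma g_l)_l$. It suffices to show that every weak limit $\lambda$ of $\lambda_t$ as $t\to0$ is Haar measure.

For $k=1$ this is the equidistribution of expanding horocycle arcs, a consequence of mixing \cite{EM}. So $\lambda$ is a probability measure with Haar marginals. Let $s=\max s_l$. The substitution $\xi\mapsto\xi+bt^s$ shows that $\lambda$ is invariant under the flow that acts by $\mathrm n(b)$ on the factors with $s_l=s$ and trivially on the others. If there are other factors, then by induction both groups of factors carry Haar measure. The flow is ergodic on the first group, so $\lambda$ is the product. We may therefore assume that all $s_l=1$.

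Almost every ergodic component of $\lambda$ has Haar marginals. By Ratner's measure classification \cite{Rat}, it is the invariant measure on a closed orbit of a connected subgroup of $G^k$ that contains the flow and maps onto every factor. By Goursat's lemma, either this subgroup is $G^k$, or its image in some pair of factors is the graph of conjugation by some $\mathrm n(b)$. In the second case, finiteness of the measure gives an element of the commensurator of $\Gamma$, and the image of the orbit in that pair lies in
$$D=\{(\Gamma g,\Gamma g'): g'^{-1}\tilde\gamma g=\mathrm n(b)\text{ for some }|b|<B\text{ and }\gamma\in\mathcal M\}$$
for some positive integers $N,B$. Here $\mathcal M$ is the set of integer matrices of determinant $N$, and $\tilde\gamma=\gamma/\sqrt N$. It remains to show that $D$ is null for the marginal of $\lambda$ on any two factors, say the first two.

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathcal M$, the upper right, lower left and lower right entries of $g_2^{-1}\tilde\gamma g_1$ are
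$$e_1=\frac{a\varphi_1+b-\varphi_2(c\varphi_1+d)}{t\sqrt{N\varphi_1'\varphi_2'}},\qquad e_2=ct\sqrt{\frac{\varphi_1'\varphi_2'}{N}},\qquad e_3=(c\varphi_1+d)\sqrt{\frac{\varphi_2'}{N\varphi_1'}}.$$
Put $f_\gamma=\max(|e_1|/B,|e_2|/\varepsilon,|e_3-1|/\varepsilon)$. The functions $e_1,e_2,e_3-1$ lie in a fixed finite dimensional space of analytic functions. By \cite[Proposition 3.4]{KM}, if $\mathcal I$ is small there are $C_0,\alpha>0$, depending only on that space, such that for all intervals $\mathcal I'\subseteq\mathcal I$ and all $\eta>0$,
\begin{equation}\label{e:good}
\big|\{\xi\in\mathcal I':f_\gamma(\xi)<\eta\sup\nolimits_{\mathcal I'}f_\gamma\}\big|\le C_0\eta^\alpha|\mathcal I'|.
\end{equation}

Fix $M>1$. The points $\Gamma g$ for which $Ng\,\mathrm n(b)g^{-1}$ is integral for some $0<|b|\le2MB$ form a closed null set. Choose a compact set $\mathcal C$ disjoint from it whose interior has measure greater than $1-1/M$. If $\varepsilon$ is small, then at each $\xi$ with $\Gamma g_1\in\mathcal C$ at most one $\gamma$ has $f_\gamma(\xi)<M$. Indeed, for two such matrices $g_1^{-1}\gamma'^{-1}\gamma g_1$ is close to some $\mathrm n(b)$ with $|b|\le 2MB$, while $N\gamma'^{-1}\gamma$ is integral. So the claim follows from compactness and discreteness. Fix such an $\varepsilon$.

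For small $t$, no $\gamma$ has $f_\gamma<M$ on all of $\mathcal I$. Otherwise the bounds on $e_3$ and $e_1$ would bound the entries of $\gamma$, a single $\gamma$ would occur for a sequence $t\to0$, and we would get $\varphi_2=\gamma\varphi_1$. So $f_\gamma$ has supremum $M$ on each component of $\{f_\gamma<M\}$.

Consider, for all $\gamma$ together, those components that contain a point with $\Gamma g_1\in\mathcal C$. Each has a point that lies in no other, so these intervals cover no point more than twice. By \eqref{e:good}, the set of $\xi$ with $f_\gamma(\xi)<1$ for some $\gamma$ has relative measure at most $2C_0M^{-\alpha}+1/M$ for small $t$. This set is the preimage of a fixed open neighbourhood of $D$, so the same bound holds for the limit measure of $D$. Letting $M\to\infty$ completes the proof.
\end{proof}

\section{Subsystems of a variety}\label{s:sub}

From now on $V$ is free and strictly broad, and $F_l=R_l(J)$ has weight $2\kappa_l$. We will impose the equations $w_l=F_l(z_l)$ a few at a time, while keeping some functions on $V$ as real parameters.

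\begin{defn}
Let $\x=(x_1,\dots,x_m)$ be algebraically independent regular functions on $V$, and let $S\subseteq[n]$. Let $V(\x,S)$ be the Zariski closure of the image of $V$ under $(\x,z_S,w_S)$, with function field $\C(\x,S)$. We call $(\x,S)$ a \emph{subsystem} if:
\begin{enumerate}
\item[(S1)] some choice of $b_l\in\{z_l,w_l\}$, $l\in S$, is a transcendence basis of $\C(\x,S)$ over $\C(\x)$;
\item[(S2)] no $z_l$ with $l\in S$ is algebraic over $\C(\x)$.
\end{enumerate}
\end{defn}

\subsection{Decomposing a subsystem}

\begin{lem}\label{l:dec}
If $(\x,S)$ is a subsystem with $S\ne\emptyset$, then one of the following holds.
\begin{enumerate}
\item[(a)] There is $p\in S$ such that $(\x,S\setminus\{p\})$ is a subsystem and $z_p$ is algebraic over $\C(\x,S\setminus\{p\})$.
\item[(b)] There are $\emptyset\ne I\subseteq A\subseteq S$ such that $((\x,z_I),S\setminus A)$ is a subsystem, $z_A$ is algebraic over $\C(\x,z_I)$, and $w_{A\setminus I}$ is a transcendence basis of $\C(\x,S)$ over $\C((\x,z_I),S\setminus A)$.
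\end{enumerate}
\end{lem}

\begin{proof}
Choose the $b_l$ so that $S_z=\{l:b_l=z_l\}$ is as large as possible. Put $S_w=S\setminus S_z$, and let $c_l$ be the other element of $\{z_l,w_l\}$. Write $dc_l=\sum_pM_{lp}\,db_p$ in the differentials over $\C(\x)$, and draw an edge $p\to l$ if $M_{lp}\ne0$. The \emph{gain} of a closed walk is its number of visits to $S_w$ minus its number of visits to $S_z$.

We claim that no closed walk has positive gain. Otherwise take a shortest simple cycle $C$ of positive gain. Its vertices cannot be partitioned into several cycles, since one of those would have positive gain. Nor is there a second cycle $C'$ through exactly the same vertices. To see this, close up each edge of $C'\setminus C$ along $C$ to get a shorter cycle. As chains of edges, these shorter cycles add up to $C'+qC$ for an integer $q$, and $q\ge0$ by inspection of an edge of $C\setminus C'$. So one of them would have positive gain. Therefore the principal minor of $(M_{lp})$ on the vertices of $C$ has exactly one non-zero term. Exchanging $b_l$ for $c_l$ at these vertices gives a basis with larger $S_z$, which proves the claim.

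Call a vertex \emph{early} if some walk starting there has no edge from $S_z$ to $S_z$ and ends with an edge from $S_w$ to $S_w$. If every vertex were early, concatenating such walks would give a closed walk of positive gain. So the set $N$ of the other vertices is non-empty. Edges that leave a vertex of $N\cap S_w$ end in $N\cap S_z$, and edges from $N\cap S_z$ to $S_w$ end in $N$.

Put $I=N\cap S_z$. If $I=\emptyset$, then no edge leaves any $p\in N$. So every $c_l$ is algebraic over $\x$ and the basis elements other than $w_p$, and (a) holds.

Otherwise let $A$ be the set of $l\in S$ with $z_l$ algebraic over $\C(\x,z_I)$. Each $p\in A\setminus I$ lies in $S_w$, and by (S2) it receives an edge from $I$. So $p\in N$, and all edges that leave $p$ end in $I$. Thus, for $l\in S\setminus A$, the element $c_l$ is algebraic over $\C(\x,z_I,b_{S\setminus A})$, and (b) holds.
\end{proof}

\subsection{Balancing the rates}
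If $\im z_l$ has size $t^{s_l}$, then $F_l(z_l)$ typically has size $t^{-\kappa_ls_l}$. An independent argument can be moved to a zero of $F_l$ to produce any smaller value, but a dependent argument cannot. The next lemma chooses the independent arguments and the rates so that $V$ has points of the required sizes.

\begin{lem}\label{l:balance}
Let $(\x,S)$ be a subsystem and let $I\subseteq K\subseteq S$. Let $V'$ be the Zariski closure of the image of $V$ under $(\x,z_S,w_{S\setminus K})$, and put $L=\C(V')$. Assume that $z_I$ is a transcendence basis of $\C(\x,z_K)$ over $\C(\x)$, and that $w_{K\setminus I}$ is one of $\C(\x,S)$ over $L$. Then there are a partition $K=I'\sqcup P$ and positive integers $(s_l)_{l\in K}$ with the following properties.
\begin{enumerate}
\item $z_{I'}$ is a transcendence basis of $\C(\x,z_K)$ over $\C(\x)$, and for every $l\in K$ we have $s_l=\min\{s_i: i\in I',\ \partial z_l/\partial z_i\ne0\}$.
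\item For each $\beta_0$ in a dense Zariski open subset of $V'$, there are $u_0\in\C^P$ and holomorphic functions $\psi_l(t,\beta,u)$, $l\in K$, near $(0,\beta_0,u_0)$, such that $\psi_p=u_p$ for $p\in P$ and
$$\big(\beta,(t^{-\kappa_ls_l}\psi_l(t,\beta,u))_{l\in K}\big)\in V(\x,S)\quad\text{for }t\ne0.$$
\end{enumerate}
\end{lem}

\begin{proof}
Adjoin to $\C(\x,S)$ indeterminates $t$, $(\theta_i)_{i\in I}$ and $(e_l)_{l\in K}$. For $l\in K$ put $\theta_l=\sum_{i\in I}(\partial z_l/\partial z_i)\theta_i$, which is non-zero by (S2), and put
$$e_l'=t^{\kappa_l}\big(w_l-e_l\theta_l^{-\kappa_l}\big).$$
Over $L(t,e)$, the form $\bigwedge_l de_l'$ is a polynomial in $e$. The coefficient of $\prod_{i\in I}e_i$ in it is a non-zero multiple of $d\theta_I\wedge dw_{K\setminus I}\ne0$. Hence $(t,e,e')$ is a transcendence basis of the whole field over $L$. Extend the $t$-adic valuation $\ord$ of $L(e,e')(t)$ to an algebraic closure, and denote residues by a tilde. Define
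$$s_l=\max(1,\ord\theta_l),\qquad u_l=t^{\kappa_ls_l}w_l,\qquad v_l=(t^{s_l}/\theta_l)^{\kappa_l}.$$
Then $u_l=e_lv_l+e_l't^{\kappa_l(s_l-1)}$. Both $v_l$ and $t^{\kappa_l(s_l-1)}$ are integral, and at least one is a unit. So one of $\tilde e_l,\tilde e_l'$ is algebraic over the other together with $\tilde u_l,\tilde v_l$. It follows that $\td_L(\tilde u_T,\tilde v_T)\ge|T|$ for all $T\subseteq K$.

Rado's theorem gives a partition $K=I'\sqcup P$ with $(\tilde v_{I'},\tilde u_P)$ algebraically independent over $L$. Each of the tuples $\theta_{I'}$ and $w_P$ is then independent over $L(t)$, so $|I'|\le|I|$ and $|P|\le|K\setminus I|$. Both must be equalities. Hence $z_{I'}$ is a transcendence basis, and $\theta_l=\sum_{i\in I'}(\partial z_l/\partial z_i)\theta_i$ in the new coordinates. The elements $t^{-s_i}\theta_i$ with $i\in I'$ are units with independent residues, so no cancellation occurs in this sum. This proves (1). Replacing $t$ by a root, we make the $s_l$ integers.

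Let $W\subseteq\C\times V'\times\C^K$ be the variety with generic point $(t,\beta,u_K)$, where $\beta$ is the generic point of $V'$. It has dimension $\dim V'+|P|+1$. The centre of the valuation on $W$ lies in $\{t=0\}$ and dominates $V'\times\C^P$, so it is a divisor. At a general point of a divisor above it in the normalisation of $W$, we can write $t=t_1^N$ so that $(t_1,\beta,u_P)$ are local coordinates. Expressing the $u_l$ in these coordinates, and replacing $t,s_l$ by $t_1,Ns_l$, gives (2).
\end{proof}

\section{Families of solutions}\label{s:fam}

A \emph{solution} of a subsystem $(\x,S)$ is a pair $(x,z)\in\R^m\times\Omega^S$ such that $(x,z,w)\in V(\x,S)$, where $w_l=F_l(z_l)$. Its \emph{record} is the tuple
$$\big(x,\ (z_l,w_l,J_l)_{l\in S},\ (z_l^*,w_l^*,J_l^*)_{l\in S}\big),$$
where $J_l=J(z_l)$ and the starred entries are the complex conjugates. Let $Z(\x,S)$ be the Zariski closure of the set of records in $\C^{m+10|S|}$. We use the same names for the coordinates of its points over extension fields of $\C$.

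\begin{lem}\label{l:count}
A point of $Z(\x,S)$ with $x$ algebraically independent over $\C$ has transcendence degree at most $m+6|S|$. If equality holds, then:
\begin{enumerate}
\item $(x,z,w)$ is generic in $V(\x,S)$ over $\C$;
\item the starred and unstarred coordinates generate algebraically independent fields over $\C(x)$;
\item each $J_l$ has transcendence degree $2$ over all the other coordinates, and both its first entry and $R_l^\sharp(J_l)$ are transcendental over them. The conjugate statement holds for $J_l^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $R_l=A/B$ in lowest terms. Over $\C(x)$, the tuple $(z,w)$ has transcendence degree at most $|S|$, and each $J_l$ lies on the surface $A=w_lB$. The same holds for the starred coordinates with conjugate coefficients. This gives the bound, and in the case of equality it gives (1), (2) and the first assertion of (3).

So $J_l$ is a generic point of a surface defined over the algebraic closure of the other coordinates. On this surface $R_l$ equals the constant $w_l$, which is non-zero by (1). The scaling $(Y_0,Y_1,Y_2)\mapsto(Y_0,cY_1,c^2Y_2)$ multiplies $R_l$ by $c^{\kappa_l}$, so the surface is not invariant and its scalings are dense in $3$-space. In particular it is neither a plane $Y_0=\text{const}$ nor the plane $Y_1=0$, so $R_l^\sharp(J_l)$ is defined. If $R_l^\sharp$ were constant on the surface, then the invariant function $(R_l^\sharp)^{\kappa_l}/R_l^{\kappa_l+1}$ would be constant. But $(F_l')^{\kappa_l}/F_l^{\kappa_l+1}$ has a pole at any zero of $F_l$.
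\end{proof}

\begin{defn}
A subsystem is \emph{full} if $Z(\x,S)$ has a point for which equality holds in Lemma \ref{l:count}. For $m\ge1$, an \emph{independent family} is a tuple of holomorphic functions $z_l:D\to\Omega$, $l\in S$, on a polydisc $D\subseteq\C^m$, such that $(x,z(x))$ is a solution for every real $x\in D$, and the $2|S|$ functions $z_l,z_l^*$ are non-constant and pairwise inequivalent.
\end{defn}

The record of an independent family is a point of $Z(\x,S)$ over the field of meromorphic functions on $D$. By Theorem \ref{t:AS} it gives equality in Lemma \ref{l:count}. We now prove a converse, which is where strict broadness is needed. The count of constants is a standard use of Ax--Schanuel; compare \cite{BK} and \cite{Ete}.

\begin{prop}\label{p:fam}
A full subsystem with $m\ge1$ has an independent family.
\end{prop}

\begin{proof}
Choose a component $Z_0$ of $Z(\x,S)$ whose generic point gives equality in Lemma \ref{l:count}. Records are Zariski dense in $Z_0$. So there is an ultrafilter on the solutions with record in $Z_0$ for which each proper subvariety of $Z_0$ is avoided by almost all records.

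Near a general point of $V(\x,S)$, the functions $(\x,b)$ of (S1) are local coordinates. The Jacobian determinant of $(w_l-F_l(z_l))_l$ with respect to $b$ is a polynomial in the $F_l'(z_l)$ over $\C(\x,S)$. The coefficient in it of the product of the $F_l'(z_l)$ over all $l$ with $b_l=z_l$ is $\pm1$. By Lemma \ref{l:count}(3) it is non-zero at almost all solutions, and these extend to holomorphic germs $z(x)$.

Let $\mathcal K$ be the ultraproduct of the fields of meromorphic germs, with the derivations $\partial/\partial x_i$. Its field of constants $C$ is an ultrapower of $\C$. The records of the germs define a point of $Z(\x,S)$ over $\mathcal K$. A complex polynomial that vanishes at this point vanishes on $Z_0$, so the point gives equality in Lemma \ref{l:count}. In particular, the first entries of the $J_l$ and $J_l^*$ are algebraically independent over $\C$.

Let $S_0=\{l:z_l\in C\}$. The tuple $(z_l,w_l,J_l)_{l\in S_0}$ lies in $C$ and has transcendence degree $\dim\pi_{S_0}(V)+2|S_0|$ over $\C$. Applying Theorem \ref{t:AS} to the other unstarred coordinates, we get
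$$m+3|S|\ \ge\ \dim\pi_{S_0}(V)+2|S_0|+3|S\setminus S_0|+m,$$
that is, $\dim\pi_{S_0}(V)\le|S_0|$. We cannot have $S_0=[n]$, because $\dim V\ge m+|S|$. Strict broadness then gives $S_0=\emptyset$. So almost all the germs $z_l$, and hence the $z_l^*$, are non-constant.

Theorem \ref{t:AS} now applies to all $2|S|$ functions. It shows that our point has the same transcendence degree over $C$ as over $\C$, so the field it generates is linearly disjoint from $C$ over $\C$. Suppose that two of the functions, say $f_1$ and $f_2$, are equivalent for almost all germs. Then $1,f_1,f_2,f_1f_2$ are linearly dependent over $C$, hence over $\C$. So the M\"obius map relating them is the same for almost all germs. Then $j(f_1)$ and $j(f_2)$ satisfy a fixed modular equation, which is a contradiction. Thus almost every germ is an independent family.
\end{proof}

\begin{prop}\label{p:subst}
In case (a) of Lemma \ref{l:dec}, suppose that $m\ge1$. If $(\x,S\setminus\{p\})$ has an independent family, then so does $(\x,S)$.
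\end{prop}

\begin{proof}
By Lemma \ref{l:count}(1), the family embeds $\C(\x,S\setminus\{p\})$ into the meromorphic functions on $D$. After shrinking $D$, extend the embedding to $z_p$. By freeness, $z_p$ is non-constant and inequivalent to the other $z_l$. By (S2) and Lemma \ref{l:count}(2), it is not algebraic over $x$ and the starred coordinates. So it is inequivalent to $z_p^*$ and to every $z_l^*$. In particular it is not real on the real points. Shrinking again, we may assume that it takes values in $\Omega$ and avoids the poles of $F_p$. Since $w_p$ is transcendental over the other coordinates of $V(\x,S)$, adding $z_p$ gives an independent family.
\end{proof}

\section{Solutions near the real line}\label{s:block}

\begin{prop}\label{p:block}
In case (b) of Lemma \ref{l:dec}, if $((\x,z_I),S\setminus A)$ has an independent family, then $(\x,S)$ is full.
\end{prop}

The proof occupies this section. We first show that suitably rescaled solutions accumulate at every point of an open set of parameters. We then deduce that $Z(\x,S)$ contains an analytic family of twisted records, and apply Ax--Schanuel to that family. Let $r_l,\delta_l,\Theta_l,T_l$ be given by Proposition \ref{p:level} for $F_l$.

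\subsection{Setting up}
Let $D$ be the polydisc of the given family. As in Proposition \ref{p:subst}, after shrinking we may regard all the $z_l$ with $l\in S$ as holomorphic functions on $D$. By freeness they are non-constant and pairwise inequivalent. Let $K$ be the set of $l\in A$ for which $z_l$ is real on the real points. Then $I\subseteq K$. Put $B=S\setminus K$, and shrink $D$ so that $F_l(z_l)$ is defined and finite for $l\in B$.

Let $V'$ be as in Lemma \ref{l:balance}. It has dimension $m+|I|+|B|$. The coordinates $w_{A\setminus K}$ are unconstrained on $V'$, so $\beta=(x,z_S,(F_l(z_l))_{l\in B})$ maps $D$ into $V'$. Its image is Zariski dense by Theorem \ref{t:AS}, since $J(z_l)$ has transcendence degree at most $2$ over $F_l(z_l)$.

Apply Lemma \ref{l:balance}, and from now on write $I$ for $I'$. After shrinking, we use $x$ and $\zeta=z_I$ as coordinates on $D$. This change of coordinates preserves real points. We may assume that the centre of $D$ maps to a point $\beta_0$ as in Lemma \ref{l:balance}(2), and we write $\psi_l(t,x,\zeta,u)$ for $\psi_l(t,\beta(x,\zeta),u)$.

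For $\omega\in\C^I$ put $t^s\omega=(t^{s_i}\omega_i)_i$. By Lemma \ref{l:balance}(1), for real $(x,\xi)$ and $l\in K$ we have
\begin{equation}\label{e:taylor}
z_l(x,\xi+t^s\omega)=z_l(x,\xi)+t^{s_l}\big(L_l(\omega)+O(t)\big),\qquad L_l(\omega):=\sum_{i\in I,\ s_i=s_l}\frac{\partial z_l}{\partial\zeta_i}(x,\xi)\,\omega_i,
\end{equation}
locally uniformly. For general $(x,\xi)$, the real linear form $L_l$ is non-zero.

We choose a small open box $U$ of parameters
$$\mathbf q=(x,\xi,\eta,u,\varrho)\in\R^m\times\R^I\times\R_{>0}^I\times\C^P\times\prod_{l\in K}\Theta_l,$$
with closure inside the domains of our functions. It has dimension $m+3|K|$. We require that, for each $l\in K$, the following hold on $\overline U$:
\begin{itemize}
\item $L_l(\eta)>0$;
\item $\psi_l(0,x,\xi,u)$ is either identically zero or nowhere zero;
\item $|L_l(\eta)^{\kappa_l}\psi_l(0,x,\xi,u)|<\delta_l^{r_l}$.
\end{itemize}
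For the first condition, we make $L_l(\eta)\ne0$ and replace $(z_l,w_l)$ by $(-z_l,(-1)^{\kappa_l}w_l)$ if necessary, which affects neither the hypotheses nor fullness. For the third, we scale $\eta$ down.

\subsection{The limit system}
Fix $\mathbf q\in U$. For $l\in K$, choose $\sigma_l$, independently of $\varrho$, with $\sigma_l^{r_l}=L_l(\eta)^{\kappa_l}\psi_l(0,x,\xi,u)$. Let $h_l\in G$ send $\ii L_l(\eta)$ to $T_l(\sigma_l,\varrho_l)$ and $\infty$ to $\varrho_l$. By \eqref{e:Phi}, $F_l^{h_l}(\ii L_l(\eta))=\psi_l(0,x,\xi,u)$. So $\omega=\ii\eta$ solves
\begin{equation}\label{e:limit}
F_i^{h_i}(\omega_i)=\psi_i\big(0,x,\xi,(F_p^{h_p}(L_p(\omega)))_{p\in P}\big),\qquad i\in I.
\end{equation}

\begin{lem}\label{l:iso}
For almost every $\mathbf q\in U$, the solution $\ii\eta$ of \eqref{e:limit} is isolated.
\end{lem}

\begin{proof}
Let $I_0$ be the set of $i\in I$ with $\psi_i(0,\cdot)\equiv0$. For $i\in I_0$, the $i$-th equation locally forces $\omega_i=\ii\eta_i$. The Jacobian matrix of the other equations in the other variables is $\mathrm{diag}(d_i)-M$, where $M$ does not depend on $\varrho_I$ and
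$$d_i=\eta_i^{-\kappa_i-1}\,\Phi_{F_i'}(T_i(\sigma_i,\varrho_i),\varrho_i).$$
Its determinant is a non-zero polynomial in the $d_i$. For $i\notin I_0$ we have $\sigma_i\neq0$, so by Proposition \ref{p:level}(2) each $d_i$ is a non-constant analytic function of $\varrho_i$. Hence the determinant is non-zero for almost every $\varrho_I$.
\end{proof}

\subsection{Twisted records}
Let $t>0$ be small and let $\mathbf q\in U$. Put $\zeta=\xi+\ii t^s\eta$ and $z_l=z_l(x,\zeta)$. For $l\in K$ put $w_l=t^{-\kappa_ls_l}\psi_l(t,x,\zeta,u)$, and choose $\sigma_l$ with
\begin{equation}\label{e:sigma}
\sigma_l^{r_l}=(\im z_l)^{\kappa_l}w_l.
\end{equation}
By \eqref{e:taylor} we have $z_l\in\HH$ and $|\sigma_l|<\delta_l$. Let $g_l\in G$ send $z_l$ to $\tau_l:=T_l(\sigma_l,\varrho_l)$ and $\infty$ to $\varrho_l$, so that $F_l^{g_l}(z_l)=w_l$. We form a tuple in the same way as a record, using $(z_l,F_l(z_l),J(z_l))$ for $l\in B$ and $(z_l,w_l,J^{g_l}(z_l))$ for $l\in K$. We call it a \emph{twisted record} of $(t,\mathbf q)$. If all the $g_l$ lie in $\Gamma$, it is the record of a solution of $(\x,S)$.

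Let $\Sigma$ be the set of $(t,\mathbf q)$ that have a twisted record in $Z(\x,S)$. Only analytic functions restricted to compact sets are involved, so $\Sigma$ is definable in $\R_{\mathrm{an}}$.

\begin{lem}\label{l:interior}
The set $\Sigma$ has non-empty interior in $\R\times U$.
\end{lem}

\begin{proof}
By the frontier inequality, it suffices to show that $(0,\mathbf q)\in\overline\Sigma$ for almost every $\mathbf q\in U$. So we may assume that $\mathbf q$ satisfies Lemma \ref{l:iso}, and that the numbers $z_l(x,\xi)$, $l\in K$, are pairwise inequivalent. Apply Proposition \ref{p:horo} on a real line through $\xi$ along which every $z_l$ with $l\in K$ has non-zero derivative. We obtain $t_\nu\to0^+$, $\xi_\nu\to\xi$ and $\gamma_{l,\nu}\in\Gamma$ with
$$\gamma_{l,\nu}\,\mathrm n(z_l(x,\xi_\nu))\,\mathrm a(t_\nu^{s_l})\to h_l.$$
By \eqref{e:scale} and \eqref{e:taylor}, uniformly for $\omega$ near $\ii\eta$,
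$$f_{l,\nu}(\omega):=t_\nu^{\kappa_ls_l}F_l\big(z_l(x,\xi_\nu+t_\nu^s\omega)\big)\to F_l^{h_l}(L_l(\omega)).$$
So the systems
$$f_{i,\nu}(\omega)=\psi_i\big(t_\nu,x,\xi_\nu+t_\nu^s\omega,(f_{p,\nu}(\omega))_{p\in P}\big),\qquad i\in I,$$
converge to \eqref{e:limit}. By Rouch\'e's theorem they have solutions $\omega_\nu\to\ii\eta$. By Lemma \ref{l:balance}(2), the point $\zeta_\nu=\xi_\nu+t_\nu^s\omega_\nu$ gives a solution of $(\x,S)$. Put
$$\mathbf q_\nu=\big(x,\ \operatorname{Re}\zeta_\nu,\ \im\omega_\nu,\ (f_{p,\nu}(\omega_\nu))_p,\ (\gamma_{l,\nu}\infty)_l\big).$$
Then $\mathbf q_\nu\to\mathbf q$ and $\gamma_{l,\nu}z_l(x,\zeta_\nu)\to h_l(\ii L_l(\eta))$. Hence, for large $\nu$, the pair $(\gamma_{l,\nu}z_l(x,\zeta_\nu),\gamma_{l,\nu}\infty)$ lies in the image of the open embedding of Proposition \ref{p:level}. By \eqref{e:Phi}, its $\sigma$-coordinate satisfies \eqref{e:sigma}. So the record of our solution is a twisted record of $(t_\nu,\mathbf q_\nu)$, with $g_l=\gamma_{l,\nu}$. Thus $(t_\nu,\mathbf q_\nu)\in\Sigma$.
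\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Proposition \ref{p:block}]
By Lemma \ref{l:interior}, we can fix $t>0$ and an open box $U'\subseteq U$ with $\{t\}\times U'\subseteq\Sigma$. The map $\beta$ has Zariski dense image and $u$ varies freely, so the points $(x,z,w)$ attached to $U'$ are Zariski dense in $V(\x,S)$. By freeness we may therefore shrink $U'$ so that no $w_l$ with $l\in K$ vanishes. The solutions of \eqref{e:sigma} then form finitely many analytic branches, which are non-zero and independent of $\varrho$. For one of them, the twisted record lies in $Z(\x,S)$ throughout $U'$.

We claim that the $2|S|$ real analytic functions
$$\tau_l,\ \bar\tau_l\quad(l\in K),\qquad z_l,\ \bar z_l\quad(l\in B)$$
on $U'$ are non-constant and pairwise inequivalent.

For $l\in K$, varying $\varrho_l$ alone moves $\tau_l$ and $\bar\tau_l$ and fixes all the other functions. A relation $\tau_l=\gamma\bar\tau_l$ would confine $\tau_l$ to a geodesic. So Proposition \ref{p:level}(1) proves the claim for these functions.

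The $z_l$ with $l\in B$ are already known to be non-constant and pairwise inequivalent. Suppose that $z_l=\gamma\bar z_p$ with $l,p\in B$. This identity extends to all $(x,\zeta)\in D$ with $x$ real. One side is holomorphic in $\zeta$ and the other is antiholomorphic, so neither depends on $\zeta$. By (S2), this gives $l,p\notin A$. Taking $\zeta$ real, we get $z_l=\gamma z_p^*$, contrary to the independence of the given family. The claim follows.

Apply Theorem \ref{t:AS} to these functions, with $f$ consisting of $x$ and the entries of the $g_l$. The rank is $\dim U'=m+3|K|$, because $\mathbf q$ is recovered analytically from
$$x,\qquad z_l=g_l^{-1}\tau_l,\qquad \varrho_l=g_l\infty,\qquad w_l=F_l^{g_l}(z_l).$$
So the resulting field has transcendence degree at least $6|S|+m+3|K|$. This field is contained in the one generated by the twisted record and the entries of the $g_l$. Those entries are real and contribute at most $3|K|$. Therefore the twisted record is a point of $Z(\x,S)$ with $x$ algebraically independent and with transcendence degree at least $m+6|S|$.
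\end{proof}

\section{Proofs of Theorems \ref{th:1}, \ref{th:2} and \ref{th:3}}\label{s:proofs}

\begin{prop}\label{p:all}
Every subsystem with $m\ge1$ has an independent family. Moreover, there is a full subsystem $(\x,[n])$ with $m=\dim V-n$.
\end{prop}

\begin{proof}
We prove the first statement by induction on $|S|$, the case $S=\emptyset$ being trivial. In case (a) of Lemma \ref{l:dec} we use Proposition \ref{p:subst}. In case (b) we use Proposition \ref{p:block} and then Proposition \ref{p:fam}.

By broadness and Rado's theorem, there are algebraically independent $b_l\in\{z_l,w_l\}$, $l\in[n]$. Let $\x$ consist of $m=\dim V-n$ general linear forms on $\C^{2n}$. Their differentials complete the $db_l$ to a basis, and their span contains none of the non-zero vectors $dz_l$. So $(\x,[n])$ is a subsystem. If $m\ge1$, it has an independent family and is therefore full.

If $m=0$, then case (a) of Lemma \ref{l:dec} cannot occur. For $n\ge2$ it would contradict strict broadness, and for $n=1$ it would make $z_1$ constant. So case (b) holds, and fullness follows from the first statement and Proposition \ref{p:block}.
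\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Take $(\x,[n])$ as in Proposition \ref{p:all}. Its solutions give points of $V\cap E_F$. By Lemma \ref{l:count}(1), a polynomial that vanishes at all of them vanishes at a generic point of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Here $m\ge1$, so $(\x,[n])$ has an independent family. By Lemma \ref{l:count}(1), each of the countably many non-zero elements of $k[V]$ pulls back to a non-zero holomorphic function of $x$. A real $x$ outside all their zero sets gives the required point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
The forms $j'$ and $j''$ have weights $2$ and $4$ and vanish at $e^{2\pi\ii/3}$, so we may take $F_l=j^{(d_l)}$. By Proposition \ref{p:all} and Lemma \ref{l:count}, the Zariski closure of the points $(z_l,J(z_l))_l$ coming from solutions has dimension $\dim V+2n$. The variety in the statement is irreducible of this dimension.
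\end{proof}

\section{Further directions}\label{s:further}

Our hypotheses leave out two kinds of systems, for different reasons.

The first kind consists of broad varieties with $\dim\pi_T(V)=|T|$ for some non-empty proper $T$. The solutions we construct for the subsystem on $T$ then need not move in a family. If their values are used as arguments of further forms, one must show that certain individual numbers are not real and satisfy no unexpected equation. Ax--Schanuel says nothing about individual numbers, so Proposition \ref{p:subst} is not available.

The second kind involves forms such as $\Delta$, which vanish only at the cusp. The small values required by Lemma \ref{l:balance} are then attained at a height in the cusp of order $\log(1/t)$. Proposition \ref{p:horo} reaches only fixed compact sets, so a quantitative substitute would be needed.

Finally, we have allowed one form for each variable. The full conjecture with derivatives allows $j(z_l)$, $j'(z_l)$ and $j''(z_l)$ to appear separately, and it remains open.

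\end{document}
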